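\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\erfc}{erfc}

\title{A Brownian Limit for the Kinks of Rule 18}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cellular automaton Rule 18 has defects, called kinks, which wander about and annihilate in pairs. Grassberger and Lind proposed in the 1980s that, although the rule is deterministic, kinks in a random background move like independent random walks. Eloranta and Nummelin proved in 1992 that a single kink is a random walk. We prove that any finite number of kinks in the same background converge to annihilating Brownian motions. We also prove Grassberger's density law $(4\pi t)^{-1/2}$, including the constant, for a long dilute stretch of kinks.
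\end{abstract}

\maketitle

\section{Introduction}

Take a two-sided sequence of $0$s and $1$s, replace it by the maxima of neighboring pairs, and then take absolute differences of neighbors. The resulting map,
$$F(x)_i = \big|\max(x_{i-1},x_i)-\max(x_i,x_{i+1})\big|,$$
is the elementary cellular automaton Rule 18. A \textit{gap} of $x$ is the interval $(a,b)$ between two consecutive $1$s, and a \textit{kink} is a gap whose length $b-a$ is odd. The \textit{successor} of a gap of $x$ is the gap of $F(x)$ containing its midpoint. Kinks pass to their successors, and those that arrive in the same gap cancel in pairs. Here are two kinks meeting.

\begin{center}
\texttt{1 0 0 0 0 0 1 0 0 1 0 0 1 0 0 0 0 0 1}

\texttt{1 0 0 0 1 0 1 1 0 1 1 0 1 0 0 0 1}

\texttt{1 0 1 0 0 0 0 0 0 0 0 0 1 0 1}
\end{center}

Grassberger \cite{g1,g2} found in simulations that the kinks of a random configuration behave like annihilating random walks, with density about $(8\pi Dt)^{-1/2}$ at time $t$, where $D=\frac12$. Lind \cite{lind} turned these observations into conjectures. Eloranta and Nummelin \cite{en} proved that one kink, placed in a background of fair coins separated by $0$s, performs a random walk. Pivato \cite{pivato} obtained such results for a single defect in other automata. For several kinks, Jen \cite{jen} found an exact relation to a linear automaton, and Eloranta \cite{eloranta} investigated the independence of the walks with the help of simulations. Recently, Sabri\'e and T\"orm\"a \cite{st} proposed an approach to the conjectures through limit sets. We know of no earlier limit theorem for the joint motion of even two kinks. The difficulty is that the light cones of two kinks almost coincide long before the kinks meet, so both are driven by the same coins.

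We prove that the proposed picture is correct for any finite number of kinks in the background of \cite{en}. Put independent fair bits on the even integers and $0$s on the odd integers. Given a finite set $K$ of odd integers, remove the $0$s at the positions in $K$, closing up each hole by moving everything on its right one step left. Call the result $x^K$. For each $0$ removed, put a \textit{marker} in the gap it came from, and at each step move every marker to the successor of its gap. As we shall see, the kinks of $F^t(x^K)$ are the gaps holding an odd number of markers.

\begin{theorem}\label{bm}
Fix reals $\xi_1<\dots<\xi_k$, and let $K=\{c_1,\dots,c_k\}$ depend on $n$ in such a way that $c_i/n\to\xi_i$. Start Rule 18 from $x^K$, and let $X_i(t)$ be the midpoint of the gap holding the $i^{\text{th}}$ marker at time $t$. As $n\to\infty$, the paths $s\mapsto X_i(\lfloor n^2s\rfloor)/n$ and their pairwise meeting times converge jointly in law to coalescing standard Brownian motions started from $\xi_1,\dots,\xi_k$ and their meeting times. Consequently, the kinks converge to annihilating Brownian motions.
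\end{theorem}

Convergence of paths is locally uniform. Coalescing Brownian motions are independent until they meet, and keeping only the clusters of odd size gives annihilating Brownian motions. Our method allows the number of kinks to be a power of the time, which is enough to see the density law. Write $\Psi(u)=e^{u^2}\erfc(u)$, so that $\Psi(u)\sim 1/(u\sqrt{\pi})$ as $u\to\infty$.

\begin{theorem}\label{density}
Put each of $1,3,\dots,2M-1$ in $K$ with probability $\ep$, independently of everything else, and let $N_t$ be the number of kinks of $F^t(x^K)$. If $t\to\infty$ with $\ep\ge t^{-1/2}$, $M\ge\sqrt{t}\log^2t$, and $\ep M\le t^{1/200}$, then
$$\E N_t=(1+o(1))\,\ep M\,\Psi(\ep\sqrt t).$$
In particular, if $\ep\sqrt t\to\infty$, the density $\E N_t/(2M)$ is asymptotic to $(4\pi t)^{-1/2}$.
\end{theorem}

\begin{theorem}\label{finite}
For every finite $K$, with probability $1$, the configuration $F^t(x^K)$ has at most one kink for all large $t$.
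\end{theorem}

Taking $K$ to be a block of consecutive odd integers and conditioning, we see that Theorem \ref{finite} covers an arbitrary finite word inserted in the background. In general, kinks need not meet: in the periodic configuration $\dots11001100\dots$ every gap is a kink, and none is ever destroyed. We do not prove the density law when the kinks start with positive density on the whole line; see Section \ref{remarks}.

The strategy has parallels in Chase's random analogue of Gilbreath's conjecture \cite{chase}, which also concerns iterated absolute differences. There, a monotone quantity (the maximum) is followed from one drop to the next. An obstruction to the next drop is traced backwards in time, and is shown to be unlikely using the fact that, mod $2$, every iterate depends linearly on its two outermost inputs. Our monotone quantity is the number of kinks, and the obstruction is a line of $1$s separating two of them. Section \ref{linear} studies these lines. Section \ref{replace} uses the same fact about outermost inputs to show that each drop is quickly forgotten.

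\section{Tracing a $1$ Backwards}\label{linear}

We start with configurations that have no kinks.

\begin{definition}
A \textit{row} is a configuration that vanishes on a specified parity class of integers; the integers in the other class are its \textit{sites}. A random row is \textit{fair} if its entries at the sites are independent fair bits. It is \textit{pinned} on a finite set of consecutive sites if it is deterministic there and has independent fair bits at all other sites.
\end{definition}

If $y$ is a row, then so is $F(y)$, with sites of the opposite parity, and
$$F(y)_z\equiv y_{z-1}+y_{z+1}\pmod 2.$$
The next lemma is our version of \cite[Lemma 3.5]{chase}.

\begin{lemma}\label{pinned}
If $y$ is pinned on $m\ge1$ sites, then $F(y)$ is pinned on the $m-1$ sites between them, and $F^t(y)$ is fair for all $t\ge m$. If $y$ is fair, so is $F(y)$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the first and last pinned sites. Given $y_q$, the map
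$$(y_{q+2},\dots,y_{q+2j})\mapsto(F(y)_{q+1},\dots,F(y)_{q+2j-1})$$
is a bijection for each $j$, and likewise to the left of $p$. This proves the first claim. Conditioning on one entry gives the last claim, and iterating gives the second.
\end{proof}

For the rest of this section, $y^0$ is a fair row with even sites and $y^t=F^t(y^0)$.

\begin{definition}
The \textit{lineage} of a site $z$ of $y^t$ is the path, running backwards in time, that steps to the site $z-1$ of $y^{t-1}$ if $y^{t-1}_{z-1}=1$, steps to $z+1$ otherwise, and continues by the same rule. The lineage of a $1$ consists of $1$s. We call these its \textit{ancestors}, and call it their \textit{descendant}.
\end{definition}

Lineages never cross, and they stay together once they meet. Below, the endpoints of a gap count as lying to its left and to its right, respectively.

\begin{lemma}\label{dual}
Let $G'$ be the successor of a gap $G$ of $y^t$. A $1$ of $y^{t+1}$ lies to the left of $G'$ if and only if its ancestor in $y^t$ lies to the left of $G$.
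\end{lemma}

\begin{proof}
Let $G=(a,b)$. If the ancestor is at most $a$, then the $1$ is at most $a+1\le\frac{a+b}{2}$. Since $\frac{a+b}{2}\in G'$, the $1$ is to the left of $G'$. The case in which the ancestor is at least $b$ is symmetric.
\end{proof}

So two gaps remain distinct for $s$ steps exactly when some $1$ between them has a descendant $s$ steps later. The advantage of running backwards is that all lineages are martingales in one filtration.

\begin{lemma}\label{steps}
Given $y^t$ (and hence all later rows), the row $y^{t-1}$ is equally likely to be either of two complementary rows, and switching between them reverses the step of every lineage. In particular, each lineage is a simple random walk, and $y^t$ determines whether two given lineages next step in the same direction.
\end{lemma}

\begin{proof}
Exactly two rows with the relevant sites map to $y^t$, and they are complementary. Complementing preserves the law of a fair row.
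\end{proof}

Thus a single coin moves all the lineages at each step. The next two lemmas show that they nevertheless move differently about half of the time.

\begin{lemma}\label{far}
Let $t$ be large and $m=\lceil t^{1/10}\rceil$. With probability at least $1-\frac1t$, the following holds for all $s\in[m,t]$ and all sites $z,z'\in[-t^2,t^2]$ of $y^s$ with $|z-z'|>2m$. Among the first $m$ steps of the lineages of $z$ and $z'$, the number taken in opposite directions is within $m^{3/4}$ of $m/2$.
\end{lemma}

\begin{proof}
The first $m$ steps from $z$ depend only on the entries of $y^{s-m}$ in $[z-m,z+m]$. For fixed $s,z,z'$ we therefore have two independent simple random walks, and Hoeffding's inequality bounds the probability of failure by $2e^{-2\sqrt m}$. There are $O(t^5)$ triples.
\end{proof}

\begin{lemma}\label{near}
Suppose $y^t_z=y^t_{z+2q}=1$ with $q\ge1$, and let $L\le t$. Given $y^t$, the probability that the two lineages take the same first $L$ steps is at most $2^{q-L}$.
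\end{lemma}

\begin{proof}
The entries of $y^{t-j}$ in $[z-j,z+j]$ are determined by any one of them together with the entries of $y^{t-j+1}$ in $[z-j+1,z+j-1]$. The $j^{\text{th}}$ step of the lineage reveals one of them. By induction, if the two lineages take the same $L$ steps, then $y^{t-L}_w=y^{t-L}_{w+2q}$ for all sites $w\in[z-L,z+L]$. This leaves at most $2^q$ possibilities for the restriction of $y^{t-L}$ to $[z-L,z+2q+L]$. By Lemma \ref{steps}, given $y^t$, that restriction is uniform on a set of $2^L$ words.
\end{proof}

We can now compare the distance between two lineages with a random walk. Let $f:\{0,1,2,\dots\}\to[0,1]$ be concave with $f(0)=0$. Let $h_n(r)$ be the expected value of $f$ after $n$ steps of a simple random walk started at $r$ and absorbed at $0$. By concavity, $h_n\le f$. Put
$$H(n)=\sum_{r\ge1}2^{-r-1}h_n(r).$$

\begin{proposition}\label{pair}
Let $t$ be large and fix a site $a$ of $y^t$. If $a$ is the left endpoint of a gap $(a,b)$, let $D$ be half the distance between the ancestors of $a$ and $b$ in $y^0$; otherwise let $D=0$. Then, with $n_\pm=\lfloor \frac t2\pm t^{0.98}\rfloor$ and absolute implied constants,
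$$H(n_+)-O(t^{-0.6})\le\E f(D)\le H(n_-)+O(t^{-0.6}).$$
\end{proposition}

\begin{proof}
We may take $a\in\{0,1\}$. The probability that $(a,a+2r)$ is a gap is $2^{-r-1}$. On this event, let $D_s$ be half the distance between the two lineages after $s$ steps, so that $D_0=r$ and $D_t=D$. Let $J_s$ be the number of those $s$ steps at which the distance changed. By Lemma \ref{steps}, given the rows seen so far, $D_s$ either surely stays put or moves by $\pm1$ with equal probabilities.

We first show that $J_t$ is close to $t/2$ unless the lineages meet. Let $m=\lceil t^{1/10}\rceil$. A simple random walk from $r$, absorbed at $0$, visits each $q\ge1$ at most $2r$ times on average. By Lemma \ref{near}, each visit of $D_s$ to $q$ has conditional expected duration at most $\sum_{L\ge0}\min(1,2^{q-L})=q+2$. Hence the number $B$ of times $s$ with $0<D_s\le m$ has mean $O(m^2)$, after averaging over $r$. By Markov's inequality, $Bm\le t^{0.9}$ with probability $1-O(t^{-0.6})$.

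Divide the $t$ steps into blocks of $m$, with fewer than $m$ left over. At most $B$ blocks start with $0<D_s\le m$. If $r\le t$, Lemma \ref{far} applies to every block that starts with $D_s>m$. Since $tm^{-1/4}+t^{0.9}+m=o(t^{0.98})$, we get
\begin{equation}\label{clock}
\Pr(y^t_a=1,\ J_t\ge n_+)+\Pr(D>0,\ J_t<n_-)=O(t^{-0.6}).
\end{equation}

Now condition on $r$. Let $\sigma_\pm$ be the first $s$ with $J_s=n_\pm$, or $t$ if there is none. Up to time $\sigma_\pm$, the process $h_{n_\pm-J_s}(D_s)$ is a martingale, while $f(D_s)$ is always a supermartingale. Optional stopping gives
$$\E f(D_t)\le\E f(D_{\sigma_-})\le h_{n_-}(r)+\Pr(D_t>0,\ J_t<n_-)$$
and
$$h_{n_+}(r)\le\E f(D_{\sigma_+})\le\E f(D_t)+\Pr(J_t\ge n_+).$$
Multiply by $2^{-r-1}$, sum over $r$, and use \eqref{clock}.
\end{proof}

To compute $h_n$, extend $f$ to an odd function on $\Z$ and put $g(z)=f(z+1)-f(z-1)$. If $S_n$ is a simple random walk from $0$, the reflection principle gives
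\begin{equation}\label{reflect}
h_n(r)=\E f(r+S_n)=\frac12\sum_{j=1}^{r}\E g(S_n+2j-r-1).
\end{equation}

\begin{corollary}\label{merge}
Let $I$ be an interval of length $|I|\ge1$, and let $s\ge1$. With probability $1-O(|I|/\sqrt s)$, all the gaps of $y^0$ with endpoints in $I$ have merged after $s$ steps.
\end{corollary}

\begin{proof}
We may assume $s$ is large. Take $f(z)=1$ for $z\ge1$. Then $g$ is supported on $\{-1,0,1\}$, so \eqref{reflect} gives $h_n(r)=O(r/\sqrt n)$. By Proposition \ref{pair}, the gaps of $y^s$ whose endpoints have different ancestors in $y^0$ have density $O(1/\sqrt s)$. The ancestor map is monotone and moves points by at most $s$. Counting in a long interval therefore shows that the $1$s of $y^0$ with a descendant in $y^s$ have the same density. By translation invariance, $I$ contains such a $1$ with probability $O(|I|/\sqrt s)$. Now apply Lemma \ref{dual}.
\end{proof}

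We end this section with the scaling limit of the lineages.

\begin{proposition}\label{back}
Fix $s_1,\dots,s_p>0$ and reals $z_1,\dots,z_p$. Let $\Lambda_j$ be the lineage of the first $1$ of $y^{\lfloor n^2s_j\rfloor}$ at or to the right of $nz_j$. With space divided by $n$ and time by $n^2$, the paths $\Lambda_1,\dots,\Lambda_p$ converge in law to coalescing standard Brownian motions run backwards from the points $(s_j,z_j)$.
\end{proposition}

\begin{proof}
Run time backwards from $\max_j\lfloor n^2s_j\rfloor$. Let $Y_j$ be the sum of the steps taken so far by $\Lambda_j$, and let $Q_{ij}$ be the sum of the products of simultaneous steps of $\Lambda_i$ and $\Lambda_j$. By Lemma \ref{steps}, $Y_j$ and $Y_iY_j-Q_{ij}$ are martingales. The processes $Y_j/n$ are tight by Donsker's theorem and have bounded fourth moments, and the rescaled processes $Q_{ij}/n^2$ are uniformly Lipschitz. So in any subsequential limit the $Y_j$ are continuous martingales with covariations $Q_{ij}$. The rescaled starting points converge to $(s_j,z_j)$ in probability, and each limit path is a standard Brownian motion from its starting time on.

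Apply Lemma \ref{far} with $t=\max_j\lfloor n^2s_j\rfloor$, noting that $m=o(n)$. With probability $1-o(1)$, the sum $Q_{ij}$ changes by $o(n^2)$ over every time interval on which $|\Lambda_i-\Lambda_j|>2m$. Hence the covariation of two limit paths is zero until they meet. As lineages do not cross, the difference of two limit paths, once both have started, is a continuous martingale that never changes sign. It therefore stays at $0$ after reaching $0$. L\'evy's characterization of Brownian motion, applied between consecutive starting and meeting times, now identifies the limit.
\end{proof}

\section{A Replacement Argument}\label{replace}

We now bring in the kinks. The following description of Rule 18 is essentially due to Jen \cite{jen}. To \textit{shorten} a gap by $j$ is to remove $j$ of its $0$s, moving everything on the right leftwards.

\begin{lemma}\label{jen}
Let $y$ be a row such that $y$ and $F(y)$ have infinitely many $1$s in both directions. Form $x$ by choosing finitely many gaps of $y$ and shortening each by $1$. Then $F(x)$ is formed by shortening each gap of $F(y)$ by the number of chosen gaps whose successor it is. Successors in $x$ correspond to successors in $y$.
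\end{lemma}

\begin{proof}
Call a gap long if its length is at least $3$, and short otherwise. The $1$s in the image of a configuration are the points $a+1$ and $b-1$, for $(a,b)$ a long gap. So a long gap has a successor of length $2$ less, and the (possibly empty) run of short gaps between two consecutive long gaps produces one gap, of length $2$ more than their total. Gaps of $y$ have even length, so shortening by $1$ does not change which are long. Finally, $F(x)$ and $F(y)$ agree far to the left.
\end{proof}

To \textit{delete} a site of a row is to discard its entry and move all entries on its right two steps left. Deleting a site inside a gap shortens that gap by $2$.

Fix $K$, with $|K|=k\ge1$. We define rows $u^t$ and $v^t$ carrying $k$ markers. Let $u^0$ be the fair row used to build $x^K$, with a marker in the gap containing each point of $K$. The \textit{weight} of a gap of $u^0$ is the number of markers it holds. Given $u^t$, we say that $\lfloor w/2\rfloor$ deletions are \textit{due} in each gap of weight $w$, and we form $v^t$ by carrying them out.\footnote{There is room, as a gap of weight $w\ge2$ has length at least $2w$.} Then we put $u^{t+1}=F(v^t)$ and move the markers to successors. The weight of a gap of $u^{t+1}$ is the number of its predecessors holding an odd number of markers.

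By Lemma \ref{jen} and induction, $F^t(x^K)$ is obtained from $v^t$ by shortening by $1$ each gap that holds an odd number of markers. So these gaps are the kinks, and positions in $F^t(x^K)$ and $v^t$ differ by at most $k$. At most $k/2$ deletions are ever made.

A \textit{schedule} is a deterministic finite list of deletions, each specified by a time and a site, in chronological order. Its \textit{outcome} is the row obtained by evolving $u^0$ under $F$, making the listed deletions whatever the deleted entries are, and stopping after the last one. The empty schedule has outcome $u^0$. Deleting a fixed site preserves fairness, so by Lemma \ref{pinned} \textit{the outcome of every schedule is fair}. There are countably many schedules, so almost surely every row we meet has infinitely many $1$s in both directions, as Lemma \ref{jen} required.

\begin{definition}
For $0\le h\le k$, \textit{process $h$} is defined as above, except that deletions are carried out only at the first $h$ times at which any are due. Its \textit{state} at time $t$ is the list of the $k$ gaps of $v^t$ that hold the markers.
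\end{definition}

Process $k$ is Rule 18, while process $0$ is the linear evolution of Section \ref{linear}. A single deletion can change a large part of all later rows, so we do not compare these two from a common initial row. We instead pass from one to the other a step at a time, choosing a new coupling at each step.

For the rest of the section, $T$ is a large integer, $k\le T^{0.01}$, and $K\subseteq[-T^{0.53},T^{0.53}]$.

\begin{proposition}\label{couple}
Processes $0$ and $k$ can be coupled so that, with probability at least $1-T^{-0.07}$, their states are equal at all but at most $T^{0.82}$ of the times $0,1,\dots,T$.
\end{proposition}

We need two lemmas. Call a process \textit{slow} if, up to time $2T$, both before and after deletions, every marked gap has length at most $T^{0.02}$, and the endpoints of the gap of any marker move by at most $T^{0.03}\sqrt{t'-t+1}$ between any times $t\le t'$. Put $V=2\lceil2T^{0.53}\rceil$. The marked gaps of a slow process stay in $[-V,V]$ up to time $2T$.

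\begin{lemma}\label{slow}
Each process is slow with probability at least $1-\frac1T$.
\end{lemma}

\begin{proof}
Let $L=k\log^2T$. Call a row $y$ \textit{tame} if the following hold in $y,F(y),\dots,F^{2T}(y)$: every gap whose closure meets $[-T^2,T^2]$ has length at most $L$, and every lineage starting in $[-T^2,T^2]$ moves at most $L\sqrt s$ in its first $s$ steps, for each $s$. By Lemmas \ref{pinned} and \ref{steps} and Hoeffding's inequality, a fair row fails to be tame with probability $O(T^42^{-L/2})$. There are at most $T^{4k}$ schedules of at most $k$ deletions with times in $[0,2T]$ and sites in $[-T^2,T^2]$. So with probability at least $1-\frac1T$ all their outcomes are tame. Assume this.

Consider a stretch of time without deletions that starts from a tame row. Suppose a marker is in $(a,b)\subseteq[-T,T]$ at some time in the stretch, and in $(a',b')$ after $s$ more steps. By Lemma \ref{dual}, the ancestor of $a'$ is at most $a$ and the ancestor of $b'$ is at least $b$. Thus $a'\le a+s$ and $b'\ge b-s$, so $[a',b']$ meets $[-3T,3T]$ and has length at most $L$. Tameness then improves these bounds to $a'\le a+L\sqrt s$ and $b'\ge b-L\sqrt s$. Hence each endpoint has moved by at most $2L\sqrt{s+1}$.

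There are at most $k+1$ stretches, and the deletions move an endpoint by at most $k$ in total. We have $2(k+1)L+k\le T^{0.03}$ and $L\le T^{0.02}$. By induction on the stretches, the markers stay in $[-V,V]$, so each stretch starts from the outcome of one of the schedules above. The process is therefore slow.
\end{proof}

In a given process, let $\mc F_t$ be generated by the restrictions of $u^0,\dots,u^t$ to $[-V,V]$. Let $E_t$ be the event that all marked gaps of these rows have their endpoints in $[-V,V]$. By induction on $t$, we have $E_t\in\mc F_t$, and on $E_t$ the marked gaps and the deletions up to time $t$ are determined by $\mc F_t$.

\begin{lemma}\label{fresh}
On $E_t$, conditionally on $\mc F_t$, each of $u^t$ and $v^t$ is pinned on a set of sites in $[-V,V]$. Consequently, $F^{V+1}(v^t)$ is conditionally fair.
\end{lemma}

\begin{proof}
The claim for $u^0$ is clear. If it holds for $u^t$, it holds for $v^t$, since we delete known sites from the pinned block. By Lemma \ref{pinned}, given $\mc F_t$, the row $u^{t+1}$ is pinned on a set of sites in $[-V,V]$. After we condition on its remaining entries in $[-V,V]$, it is pinned on all the sites of $[-V,V]$. This completes the induction. There are at most $V+1$ such sites, so the last claim follows from Lemma \ref{pinned}.
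\end{proof}

\begin{proof}[Proof of Proposition \ref{couple}]
We first couple processes $h$ and $h+1$. Start them from the same row, and let $\tau$ be the $(h+1)^{\text{th}}$ time at which deletions are due. They agree up to and including $u^\tau$, and neither makes a deletion after time $\tau$. If $\tau>T$, or if $E_\tau$ fails, we keep this coupling. In the first case the states agree up to time $T$, and in the second case the processes are not slow.

Otherwise, condition on an atom of $\mc F_t$ contained in $\{\tau=t\}\cap E_t$; these atoms are the same for both processes. Let $t'=t+V+1$. By Lemma \ref{fresh}, the row at time $t'$ is conditionally fair in each process. Choose one fair row $y$ to serve as this row in both, and sample each process from its conditional law given the atom and $y$. This preserves both laws, and the two processes have the same rows from time $t'$ on.

It remains to make the markers agree. Let $I_i$ be the interval of radius $T^{0.3}$ about the left endpoint of the gap of $u^t$ holding marker $i$. It is determined by the atom, and so is independent of $y$. If both processes are slow, then both copies of marker $i$ occupy gaps with endpoints in $I_i$ at time $t'$, because
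$$T^{0.03}\sqrt{V+2}+T^{0.02}\le T^{0.3}.$$
Let $S=\lceil T^{0.8}\rceil$. By Corollary \ref{merge}, with probability $1-O(kT^{-0.1})$, for every $i$ all the gaps of $y$ with endpoints in $I_i$ have merged after $S$ steps. The states are then equal from time $t'+S$ on.

With Lemma \ref{slow}, this shows that the states of processes $h$ and $h+1$ differ at no more than $V+1+S$ times in $[0,T]$, with probability $1-O(kT^{-0.1})$. Glue the couplings for $h=0,\dots,k-1$ along their common marginals. The total failure probability is $O(k^2T^{-0.1})\le T^{-0.07}$, and $k(V+1+S)\le T^{0.82}$.
\end{proof}

\section{Finishing the Proof of Theorem \ref{bm}}

We use the self-duality of coalescing Brownian motions, due to Arratia \cite{arratia} (see also \cite{tw,sss}), in the following form. Let $B_1,\dots,B_k$ be coalescing Brownian motions started from $\xi_1,\dots,\xi_k$ at time $0$. Let $\widehat B_1,\dots,\widehat B_p$ be coalescing Brownian motions run backwards from points $(s_j,z_j)$ with $s_j>0$. Then the arrays
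\begin{equation}\label{arratia}
\big(1_{B_i(s_j)<z_j}\big)_{i,j}\quad\text{and}\quad\big(1_{\xi_i<\widehat B_j(0)}\big)_{i,j}
\end{equation}
have the same law.

Fix $A>0$ and let $T=\lceil An^2\rceil$. The assumptions of Section \ref{replace} hold for large $n$. We first prove the theorem for process $0$, on the rescaled time interval $[0,A]$ and with meeting times truncated at $A$.

Tightness follows from the argument of \cite{en}, which we recall. By Lemma \ref{pinned} and induction, given the history of one marker, the current row is pinned on the sites in the closure of its gap. A gap of length at least $4$ shrinks by $2$ and keeps its midpoint. A gap of length $2$ with midpoint $z$ has successor $(z-2\alpha,z+2\beta)$, where $\alpha$ and $\beta$ are independent and take each value $j\ge1$ with probability $2^{-j}$. Thus the midpoint jumps by $\beta-\alpha$ and waits $\alpha+\beta$ steps for its next jump, with independent pairs $(\alpha,\beta)$ for different jumps. The jumps have variance $4$ and the waits have mean $4$, so each rescaled path converges to a standard Brownian motion. In particular, the $k$ paths are jointly tight.

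Next, let $a_i(t)$ be the left endpoint of the gap holding marker $i$. By Lemma \ref{slow}, with probability $1-o(1)$ it stays within $o(n)$ of the midpoint. With $\Lambda_j$ as in Proposition \ref{back}, Lemma \ref{dual} gives
$$a_i(\lfloor n^2s_j\rfloor)<nz_j\quad\Longleftrightarrow\quad c_i<\Lambda_j(0),$$
where $\Lambda_j(0)$ is the position of $\Lambda_j$ in the initial row. Since $\widehat B_j(0)$ has no atoms, Proposition \ref{back} and \eqref{arratia} show that the finite-dimensional distributions converge to those of $B_1,\dots,B_k$. So the paths converge.

For the meeting times, use Skorokhod's representation to make the convergence of paths almost sure. Let $\theta_n$ be the rescaled meeting time of markers $i$ and $j$, and $\theta$ that of $B_i$ and $B_j$, both truncated at $A$. Uniform convergence gives $\liminf\theta_n\ge\theta$. For the other direction, fix $s<A$ and $\delta,\eta>0$, and let $t=\lfloor n^2s\rfloor$. On $E_t$, let $I$ be the interval of radius $2\delta n$ about $a_i(t)$. If the process is slow and $|a_i(t)-a_j(t)|\le\delta n$, then both markers occupy gaps with endpoints in $I$ at time $t+V+1$. Since $V=o(n^2)$, Lemma \ref{fresh} and Corollary \ref{merge} give
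$$\Pr\big(|a_i(t)-a_j(t)|\le\delta n,\ \theta_n>s+2\eta\big)=O(\delta/\sqrt\eta)+o(1).$$
On the event $\theta\le s$, we have $|a_i(t)-a_j(t)|=o(n)$. Letting $n\to\infty$ and then $\delta\to0$, we get $\Pr(\theta\le s,\ \theta_n>s+2\eta)\to0$. Letting $s$ run over the multiples of $\eta$ shows that $\theta_n\to\theta$ in probability.

Finally, we pass to Rule 18. Suppose the coupling of Proposition \ref{couple} succeeds and both processes are slow, which has probability $1-o(1)$. Every time in $[0,T]$ is within $T^{0.82}+1$ of a time at which the states are equal. So corresponding markers are always within $O(T^{0.03+0.41})=o(n)$ of each other. Corresponding truncated meeting times differ by at most $T^{0.82}=o(n^2)$, since the states differ at all times between them. Positions in $v^t$ and $F^t(x^K)$ differ by at most $k$. As $A$ was arbitrary and the Brownian meeting times are finite almost surely, the theorem follows. \qed

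\section{Proofs of Theorems \ref{density} and \ref{finite}}

\begin{proof}[Proof of Theorem \ref{density}]
The hypotheses imply that $\ep\to0$, that $M\le t^{0.505}$, and that $\ep\Psi(\ep\sqrt t)$ has order $t^{-1/2}$. In particular, the claimed main term has order $M/\sqrt t\ge\log^2t$.

We first estimate the number $N^0_t$ of gaps holding an odd number of markers in process $0$. Let $f(z)=\frac12(1-(1-2\ep)^z)$, the probability that an odd number of $z$ independent events of probability $\ep$ occur. This $f$ is concave, and the function $g$ in \eqref{reflect} is
$$g(z)=(2+O(\ep))\,\ep\,(1-2\ep)^{|z|}.$$
Let $n\sim t/2$, and let $Z$ be a standard normal variable. By the local limit theorem, for each fixed integer $j$,
$$\E(1-2\ep)^{|S_n+j|}\sim\E e^{-2\ep\sqrt n|Z|}\sim\Psi(\ep\sqrt t),$$
and the left side is $O(1/(\ep\sqrt t))$ uniformly in $j$. Since $\sum_{r\ge1}r2^{-r-1}=1$, dominated convergence gives $H(n)\sim\ep\Psi(\ep\sqrt t)$. So Proposition \ref{pair} gives
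\begin{equation}\label{onesite}
\E f(D)\sim\ep\Psi(\ep\sqrt t).
\end{equation}

By Lemma \ref{dual}, the markers in a gap $(a,b)$ at time $t$ come from the points of $K$ lying between the ancestors of $a$ and $b$. There are $D$ odd integers between these ancestors. Hence the probability that a site $a$ is the left endpoint of a gap counted by $N^0_t$ is $\E f(D')$, where $D'\le D$ is the number of those odd integers that lie in $[0,2M]$.

The probability that either ancestor is more than $R$ from $a$ is $O(e^{-R^2/8t}+2^{-R/4})$, since lineages are simple random walks and gap lengths are geometric. Take $R_0=\sqrt t\log t$. Then replacing $D'$ by $D$ for all $a\in[R_0,2M-R_0]$ costs $o(1)$ in total, and the sites outside $[-R_0,2M+R_0]$ contribute $o(1)$ in total. The remaining sites contribute $O(R_0/\sqrt t)=O(\log t)$. By \eqref{onesite},
\begin{equation}\label{lincount}
\E N^0_t\sim\ep M\Psi(\ep\sqrt t).
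\end{equation}
The same argument gives the same asymptotic at the times $t_\pm=t\pm\lceil t^{0.83}\rceil$.

Now let $T=2t$. Since $|K|$ is binomial with mean at most $t^{0.005}$, the sets $K$ with $|K|>T^{0.01}$ contribute $o(1)$ to all of our expectations. For any other nonempty $K$, apply Proposition \ref{couple}. When the coupling succeeds, the states are equal at some time in $[t_-,t]$ and at some time in $[t,t_+]$. Both $N$ and $N^0$ are non-increasing in time, so
$$N^0_{t_+}\le N_t\le N^0_{t_-}.$$
Failure of the coupling contributes at most $T^{0.01}T^{-0.07}=o(1)$. The theorem now follows from \eqref{lincount}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By Corollary \ref{merge}, almost surely any two gaps of a fair row eventually merge under $F$. Almost surely, then, this holds simultaneously for the outcomes of all schedules. Rule 18 makes finitely many deletions, and after the last one it evolves the outcome of some schedule by $F$. If two kinks remained at that point, two kinks would later reach the same gap, and another deletion would be due.
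\end{proof}

\section{Additional Mathematical Remarks}\label{remarks}

The exponent $\frac1{200}$ in Theorem \ref{density} was chosen for convenience and can be improved. A start from fair bits on the whole line, however, is beyond our argument, and we do not prove the law $(4\pi t)^{-1/2}$ there. Lemma \ref{fresh} erases an annihilation after a delay comparable to the width of the region containing the kinks. When kinks fill the light cone, that delay is as long as the whole evolution. The same obstacle appears when kinks have a small positive density on the whole line.

The estimates of Section \ref{linear} place no restriction on the number of markers. What is missing for the whole line is therefore a substitute for Proposition \ref{couple}.

\section{A Remark on Sources}

The division of the evolution at the drops of a monotone quantity, the backward tracing of obstructions, and the use of the outermost inputs mod $2$ have counterparts in Lemmas 3.2, 3.3 and 3.5 of \cite{chase}. The last of these properties is known as permutivity in the theory of cellular automata, and it also underlies \cite{en}. The union bound over schedules in Lemma \ref{slow} is in the spirit of the union bound over towers of Chase, Hunter and Tao \cite{cht}.

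The linearization of Rule 18 is Jen's \cite{jen}, and the renewal description of a single kink is due to Eloranta and Nummelin \cite{en}. Studying annihilating walks through coalescing walks run backwards is classical for the voter model, and changing a process one step at a time goes back to Lindeberg. The function $\Psi$ appears in Torney and McConnell's formula \cite{tm} for the density of annihilating diffusions with a Poisson start.

\end{document}
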